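\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\ep{\varepsilon}
\newcommand\de{\delta}
\newcommand\ph{\varphi}
\newcommand\La{\Lambda}
\DeclareMathOperator\hess{Hess}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\SU{SU}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}[thm]{Main Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\title[Strict convexity at all scales]
{On the failure of semidefinite representability\\
for bodies that are strictly convex at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a compact convex semialgebraic set with nonempty interior. Theorems of
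Helton and Nie and of Kriel and Schweighofer give it a semidefinite
representation under a strict convexity condition of second order. Suppose
instead that the set is strictly convex at all scales, meaning that every convex
body obtained from it as a limit under projective transformations is strictly
convex. By a theorem of Benoist, this says that its Hilbert metric is Gromov
hyperbolic. We show that this condition does not suffice.

We construct such a set in $\R^{35}$ that is not the projection of a
spectrahedron. Its boundary is real analytic and positively curved at every point
but one. Up to projective equivalence, its only limits are the set itself, an
ellipsoid and one further strictly convex body, which is invariant under the
M\"obius group.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Throughout, a \emph{convex body} is a compact convex subset of a
finite-dimensional real affine space with nonempty interior. It is
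\emph{strictly convex} if its boundary contains no segment. A set $K\subseteq\R^n$
is \emph{semidefinitely representable} if
\[K=\{x\in\R^n\mid\exists y\in\R^m:M(x,y)\succeq0\}\]
for a symmetric matrix $M$ whose entries are polynomials of degree at most one.
Such a set is convex and semialgebraic. Nemirovski asked whether the converse
holds \cite{nem}, and Helton and Nie conjectured that it does \cite{hn2}.

\bigskip\noindent
The basic positive results in arbitrary dimension rest on curvature. Helton and
Nie \cite{hn1,hn2} proved semidefinite representability for compact convex sets
whose defining polynomials are strictly quasiconcave along the boundary or have a
sums of squares certificate of concavity. Kriel and Schweighofer \cite{ks} showed
that, for an Archimedean description of this kind, a Lasserre relaxation of the
given system is already exact. In the plane no hypothesis is needed \cite{s1}.

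\bigskip\noindent
Scheiderer disproved the conjecture in general \cite{s2}. Further counterexamples
come from separable states \cite{faw}, curvature operators \cite{bkm}, copositive
matrices \cite{bkt} and, most recently, hyperbolicity cones \cite{oai}. The
standard examples, such as bases of the cones of nonnegative forms or of
copositive matrices, have many faces of positive dimension. It is therefore
natural to ask which part of the curvature hypothesis is responsible for the
positive results. Is it the second order, or merely the absence of flat pieces?

\bigskip\noindent
Strict convexity alone does not capture this question well. If a body is
magnified near a boundary point by projective transformations, the magnified
copies can converge to a body with flat pieces. Semidefinite representability
passes to such limits, so a strictly convex body may just hide a known
counterexample at an infinitesimal scale. To exclude this, one has to require that
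\emph{all projective limits are strictly convex}. This is a classical condition in
convex projective geometry. Benoist \cite{ben} proved that it is equivalent to
Gromov hyperbolicity of the Hilbert metric, and that it implies H\"older bounds on
the boundary from both sides. It holds for all bodies with smooth and positively
curved boundary, and it prevents each of the standard counterexamples from
appearing as a limit.

\bigskip\noindent
Our Main Theorem \ref{mainthm} says that even this condition is not enough. There
is a semialgebraic convex body $K\subseteq\R^{35}$ with Gromov hyperbolic Hilbert
metric that has no semidefinite representation. Moreover, its boundary is real
analytic and has positive curvature everywhere except at one point. Thus the
second order condition cannot be traded for uniform strict convexity, even at a
single point.

\bigskip\noindent
The construction has three steps.
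\begin{itemize}
\item We let $\SL_2(\C)$ act on Hermitian forms of bidegree $(5,5)$ in two
variables. The dual of a cone generated by suitable finitely many orbits of
positive forms contains a sphere of point evaluations. Away from this sphere, the
group acts on it cocompactly.
\item Cocompactness allows us to find an invariant semialgebraic function $h$ on
this dual cone that is analytic and strictly concave away from the sphere. The
inequality $h\ge0$ defines a body $K_0$ that is curved at all scales. It inherits
an obstruction from the Motzkin polynomial.
\item The inequality $h\ge o$, for a suitable linear function $o$, removes all
points of the sphere but one. The resulting body $K$ has $K_0$ as a projective
limit, and we can list all its other limits.
\end{itemize}

\bigskip\noindent
Several of the ingredients are due to others. The obstruction in Lemma
\ref{local} is Scheiderer's \cite{s2}. The minimal vectors of Lemma
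\ref{minimal} are those of Kempf and Ness \cite{kn}. Strictly convex domains that
are invariant under a hyperbolic group acting cocompactly near its limit set were
constructed by Danciger, Gu\'eritaud and Kassel \cite{dgk} and by Zimmer
\cite{zim}, and our first two steps follow the same idea. The additional work here
is to make the domain semialgebraic, to keep a prescribed orbit in its dual, and
to concentrate the singularities in one point without creating flat limits.

\bigskip\noindent
This result falls short of a characterization of semidefinitely representable
sets. It does not determine the smallest dimension in which the conjecture of
Helton and Nie fails, and in particular it leaves dimension four undecided. We do
not claim that $35$ is optimal or that $K$ is basic closed.

\section{Reminder on semidefinite representations}

\noindent
Let $E$ and $V$ be finite-dimensional real vector spaces that are dual under a
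pairing $\langle\ ,\ \rangle$. We call a closed convex cone $C\subseteq E$
\emph{proper} if it has nonempty interior and contains no line. Its dual cone is
denoted by $C^*\subseteq V$. A \emph{base} of $C$ is a set
$K=\{x\in C\mid\langle x,q_0\rangle=1\}$ with $q_0$ in the interior of $C^*$. It is
a convex body in an affine hyperplane, and its interior is always taken in this
hyperplane.

\begin{df}
Let $X\subseteq E$ and $Y\subseteq V$. A \emph{factorization of size $r$} of
$X\times Y$ consists of maps $A$ on $X$ and $B$ on $Y$, with values in the positive
semidefinite $r\times r$ matrices, such that
\[\langle x,y\rangle=\tr(A(x)B(y))\qquad(x\in X,\ y\in Y).\]
\end{df}

\noindent
The following is the factorization theorem of \cite{gpt}. In (a), one takes for
$A(x)$ the value of a strictly feasible lifted linear matrix inequality at any
point above $x\in K$, and one extends $A$ homogeneously. This choice can be made
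semialgebraically.

\begin{pro}[Gouveia, Parrilo and Thomas]\label{factor}
Let $C$ be a proper cone with base $K$.
\begin{enumerate}[(a)]
\item If $K$ is semidefinitely representable, then $C\times C^*$ has a
factorization in which $A$ is semialgebraic.
\item If $K\times C^*$ has any factorization, then $K$ is semidefinitely
representable.
\end{enumerate}
\end{pro}

\noindent
We will also need the rescaling theorem of \cite{bdp}.

\begin{thm}[Bri\"et, Dadush and Pokutta]\label{rescale}
Let $X$ and $Y$ be finite with $\langle x,y\rangle\le\Delta$ on $X\times Y$. If
$X\times Y$ has a factorization of size $r$, then it has one of size $r$ in which
all matrices have operator norm at most $\sqrt{r\Delta}$.
\end{thm}

\begin{lem}\label{finite}
Let $C$ be a proper cone with base $K$, and fix $r$. Suppose that $X\times Y$ has a
factorization of size $r$ whenever $X$ is a finite set of interior points of $K$
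and $Y\subseteq C^*$ is finite. Then $K$ is semidefinitely representable.
\end{lem}

\begin{proof}
Let $Y_0$ be a base of $C^*$, and let $\Delta$ bound the pairing on $K\times Y_0$.
The set $\mathcal P$ of positive semidefinite $r\times r$ matrices of norm at most
$\sqrt{r\Delta}$ is compact. Consider the unknowns $A(x),B(y)\in\mathcal P$, where
$x$ is interior to $K$ and $y\in Y_0$. By Theorem \ref{rescale}, any finitely many
of the equations $\langle x,y\rangle=\tr(A(x)B(y))$ have a common solution. By
Tychonoff's theorem, all of them have one.

For a boundary point $x$, choose interior points $x_j\to x$ and let $A(x)$ be an
accumulation point of the $A(x_j)$. Extend $B$ homogeneously to $C^*$ and apply
Proposition \ref{factor}(b).
\end{proof}

\noindent
The next lemma is a form of the local obstruction from \cite{s2}. We include a
proof.

\begin{lem}[Scheiderer]\label{local}
Let $V$ be a finite-dimensional space of real polynomials on $\R^2$, and let
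$C\subseteq E=V^*$ be a proper cone containing the evaluations $\de_\zeta$ at all
$\zeta\in\R^2$. Suppose that $q$ is a polynomial such that
\[q\Bigl(\frac{\,\cdot\,-\zeta_0}\ep\Bigr)\in C^*\qquad
\text{for all $\zeta_0\in\R^2$ and $\ep>0$.}\]
If a base of $C$ is semidefinitely representable, then $q$ is a sum of squares of
polynomials.
\end{lem}

\begin{proof}
Take $A$ and $B$ as in Proposition \ref{factor}(a), and let $W$ be the span of the
entries of the semialgebraic matrix function $\zeta\mapsto A(\de_\zeta)^{1/2}$. For
$y\in C^*$, the value $y(\zeta)$ is the sum of the squares of the entries of
$A(\de_\zeta)^{1/2}B(y)^{1/2}$. Hence $y$ is a sum of squares of elements of $W$.

There is an open disk on which all elements of $W$ are analytic. Restrict $W$ to
this disk and let $\zeta_0$ be its center. Choose a basis $w_1,\dots,w_m$ of $W$
adapted to the filtration by the order of vanishing at $\zeta_0$. Then the lowest
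homogeneous parts $p_i$ of the Taylor series of the $w_i$ at $\zeta_0$ are linearly
independent. As $\ep\to0$, the functions
\[w_{i,\ep}(\zeta):=\ep^{-\deg p_i}\,w_i(\zeta_0+\ep\zeta)\]
converge to $p_i$ uniformly on the unit disk.

By hypothesis, for small $\ep$ there is a positive semidefinite matrix $S^\ep$ with
$q=\sum_{i,j}S^\ep_{ij}w_{i,\ep}w_{j,\ep}$ on the unit disk. Integrate this identity
over the disk. The matrices $(\int w_{i,\ep}w_{j,\ep})_{i,j}$ converge to a positive
definite matrix, so the $S^\ep$ stay bounded. An accumulation point $S\succeq0$
satisfies $q=\sum_{i,j}S_{ij}p_ip_j$.
\end{proof}

\section{Reminder on Hilbert geometry}

\noindent
The \emph{Hilbert distance} between distinct interior points $x,y$ of a convex body
$K$ is
\[\frac12\log\frac{|y-x'|\,|x-y'|}{|x-x'|\,|y-y'|},\]
where $x',x,y,y'$ lie on a line in this order and $x',y'$ are boundary points. This
metric is invariant under projective transformations. It is \emph{Gromov
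hyperbolic} if there is a constant $\de$ such that every side of every geodesic
triangle lies within distance $\de$ of the union of the other two sides.

\begin{df}
Let $K_j$ be convex bodies of the same dimension with interior points $x_j$. We say
that $(K_j,x_j)$ \emph{converges projectively} to a convex body $L$ if there are
projective transformations $T_j$ such that the $T_j(K_j)$ are convex bodies
converging to $L$ in the Hausdorff metric and the $T_j(x_j)$ converge to an
interior point of $L$. If this happens with $K_j=K$ for all $j$ and some points
$x_j$, we call $L$ a \emph{projective limit} of $K$.
\end{df}

\noindent
The following is a consequence of the theorem of \cite{bz} that the projective
group acts properly on the space of convex bodies with a marked interior point.

\begin{thm}[Benz\'ecri]\label{benzecri}
If a sequence $(K_j,x_j)$ converges projectively to $L$ and to $L'$, then $L$ and
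$L'$ are projectively equivalent.
\end{thm}

\noindent
The next theorem is stated in \cite[Section 1]{ben}.

\begin{thm}[Benoist]\label{benoist}
The Hilbert metric of a convex body $K$ is Gromov hyperbolic if and only if all
projective limits of $K$ are strictly convex. In this case, the boundary of $K$ is
of class $C^{1,\alpha}$ for some $\alpha>0$.
\end{thm}

\noindent
It is well known that positive curvature produces ellipsoids in the limit. We need
this fact for a varying body.

\begin{lem}\label{ellipsoid}
Let $K_j$ be convex bodies with interior points $x_j\to x$. Suppose that, in a fixed
neighborhood of $x$, the body $K_j$ is given by $\ph_j\ge0$, where $\ph_j\to\ph$ in
$C^2$ and
\[\ph(x)=0,\qquad\nabla\ph(x)\ne0,\qquad\hess\ph(x)\prec0.\]
Then a subsequence of $(K_j,x_j)$ converges projectively to an ellipsoid.
\end{lem}

\begin{proof}
Choose Euclidean coordinates $(v,t)$ centered at the boundary point of $K_j$ nearest
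to $x_j$ such that $x_j=(0,\ep_j)$ with $\ep_j>0$. Then $\ep_j\to0$, and $K_j$ lies
in $t\ge0$. After passing to a subsequence, $K_j$ is given in a fixed neighborhood
of the origin by $t\ge f_j(v)$, where $f_j(0)=0$, $\nabla f_j(0)=0$, and the $f_j$
converge in $C^2$ to a function whose quadratic part $F$ at $0$ is positive
definite.

The map $(v,t)\mapsto(v/\sqrt{\ep_j},t/\ep_j)$ sends $x_j$ to $(0,1)$. The images of
the $K_j$ converge on bounded sets to the paraboloid $t\ge F(v)$. Now apply
$(v,t)\mapsto(v,t)/(1+t)$. This takes the paraboloid to the ellipsoid
$F(v)\le t(1-t)$ minus its top point. The transformed bodies are convex and
converge to the ellipsoid below every level $t<1$. By convexity, they converge to
it in the Hausdorff metric.
\end{proof}

\section{The main result}

\noindent
We first fix the representation in which the construction takes place.

\begin{notation}\label{setup}
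Let $V$ be the real vector space of Hermitian forms
\[q(a,b)=\sum_{i,j=0}^5c_{ij}\,a^ib^{5-i}\,\bar a^j\bar b^{5-j}
\qquad(c_{ji}=\overline{c_{ij}})\]
on $\C^2$. It has dimension $36$. By setting $(a,b)=(\zeta,1)$, we also regard its
elements as real polynomials on $\C=\R^2$. We call $q$ \emph{positive} if $q>0$ on
$\C^2\setminus\{0\}$. We put
\[q_0:=|a|^{10}+|b|^{10}\qquad\text{and}\qquad o_\ell:=|\ell|^{10}\]
for every linear form $\ell$ on $\C^2$. The $o_\ell$ span $V$, because the monomials
of bidegree $(5,5)$ in the coefficients of $\ell$ and their conjugates are linearly
independent functions.

Let $E:=V^*$, let $\de_v\in E$ be the evaluation at $v\in\C^2$, and let
\[\La:=\{\de_v\mid v\in\C^2\}.\]
This is a closed cone, which is not convex. The group $G:=\SL_2(\C)$ acts on $V$ by
$gq:=q\circ g^{-1}$ and on $E$ so as to preserve the pairing. It is transitive on
the nonzero linear forms $\ell$. Put $U:=\SU(2)$ and
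$d_s:=\operatorname{diag}(e^s,e^{-s})$.

Grade $V=V_0\oplus\dots\oplus V_{10}$ by $r=i+j$, and grade $E$ dually. Then $d_s$
acts on $V_r$ by $e^{(10-2r)s}$ and on $E_r$ by $e^{(2r-10)s}$. We have
$E_0=\R\de_{(0,1)}$ and $E_{10}=\R\de_{(1,0)}$. Identify $E$ with the Hermitian
operators on the fifth symmetric power of $\C^2$, and give it the trace inner
product and the norm $|\cdot|$. The adjoint of the action of $g$ is then the action
of $g^*$, and the $E_r$ are mutually orthogonal.
\end{notation}

\noindent
Every $g\in G$ can be written as $g=u\,d_s\,u'$ with $u,u'\in U$ and
$s=s(g)\ge0$. In these coordinates the Haar measure has a density of order at most
$e^{4s}$. Keeping only the component in $V_0$ of $u'q$, we obtain
\begin{equation}\label{asym}
e^{-10s}\,gq=q(v)\,o_\ell+O(e^{-2s})\qquad(q\in V),
\end{equation}
where the unit vector $v=u'^{-1}(0,1)$ and the unit linear form $\ell=b\circ u^{-1}$
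depend only on $g$, and the error is uniform in $u$ and $u'$.

\begin{lem}\label{motzkin}
There is a positive $q_*\in V$ that is not a sum of squares of polynomials on
$\R^2$.
\end{lem}

\begin{proof}
Write $\zeta=X+iY$. The Motzkin polynomial $M=1+X^2Y^2(X^2+Y^2-3)$ is nonnegative
and is not a sum of squares. Since $4iXY=\zeta^2-\bar\zeta^2$, it has degree at most
$5$ in each of $\zeta$ and $\bar\zeta$. Thus $M\in V$. The sums of squares of degree
at most $10$ form a closed cone, so $q_*:=M+\eta q_0$ works for small $\eta>0$.
\end{proof}

\noindent
Fix a basis of $V$ that is adapted to the grading. Let $Q$ be the finite set
consisting of $q_*$ and of the forms $q_0\pm\ep w$, where $w$ runs through this basis
and $\ep>0$ is so small that all these forms are positive. Define
\[P:=\{x\in E\mid\langle x,gq\rangle\ge0\text{ for all $g\in G$ and $q\in Q$}\}
\qquad\text{and}\qquad D:=P\setminus\La.\]
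The set $P$ is a closed convex semialgebraic cone that is invariant under $G$ and
contains $\La$. For $x\in P$ and all basis elements $w$, we have
$\langle x,gq_0\rangle\ge\ep|\langle x,gw\rangle|$. Hence
\begin{equation}\label{qpos}
\langle x,gq_0\rangle>0\qquad(x\in P\setminus\{0\},\ g\in G).
\end{equation}
Since $\La$ spans $E$, it follows that $P$ is proper and that $q_0$ is interior to
$P^*$.

The next lemma explains the choice of $Q$. It says that the elements of $\La$ are
the only points of $P$ that the group can contract.

\begin{lem}\label{stable}
The set $D$ is contained in the open convex cone
\[\Omega:=\{x\in E\mid\langle x,o_\ell\rangle>0\text{ for all }\ell\ne0\}.\]
Moreover, $\La$ lies in the boundary of $P$.
\end{lem}

\begin{proof}
Let $x=\sum_rx_r\in P\setminus\{0\}$, and let $r$ be the smallest or the largest
index with $x_r\ne0$. Letting $s\to\pm\infty$ in $\langle x,d_sq\rangle\ge0$ gives
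$\langle x_r,q\rangle\ge0$ for all $q\in Q$. If $0<r<10$, then
$\langle x_r,q_0\pm\ep w\rangle=\pm\ep\langle x_r,w\rangle$, which forces $x_r=0$.
So $r\in\{0,10\}$, and $x_r$ is a positive multiple of $\de_{(0,1)}$ or of
$\de_{(1,0)}$.

If the smallest and the largest index coincide, then $x\in\La$. For $x\in D$, the
component $x_{10}$ is therefore a positive multiple of $\de_{(1,0)}$, which means
$\langle x,o_a\rangle>0$. As $D$ is invariant, this proves $D\subseteq\Omega$.

In particular, every $o_\ell$ is nonnegative on $P$. Each point of $\La$ is a zero
of some $o_\ell$ with $\ell\ne0$, so it is a boundary point of $P$.
\end{proof}

\noindent
Recall that a \emph{Nash} map is a semialgebraic real analytic map.

\begin{lem}\label{minimal}
There is a Nash map $m\colon\Omega\to\Omega$, positively homogeneous of degree one,
such that $U\,m(x)$ is the set of vectors of minimal norm in the orbit $Gx$. The set
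\[N:=\{x\in P\mid1=|x|\le|gx|\text{ for all }g\in G\}\]
is a compact subset of $D$, and $m(x)/|m(x)|\in N$ for all $x\in D$.
\end{lem}

\begin{proof}
Let $x\in\Omega$. The number $|gx|^2$ is a polynomial function of $x$ and of
$H=g^*g$, which ranges over the positive definite Hermitian $2\times2$ matrices of
determinant one. These matrices form hyperbolic three-space.

The components in $E_{10}$ of the vectors $u'x$ with $u'\in U$ are bounded away from
zero. Hence $|gx|\ge ce^{10s(g)}$ with $c>0$, and the minimum is attained. Along a
geodesic, the function has the form
\[s\mapsto|d_sy|^2=\sum_re^{(4r-20)s}|y_r|^2\]
with $y\in Gx\subseteq\Omega$. Its second derivative is positive because
$y_{10}\ne0$. So there is a unique minimizer $H(x)$, and it is nondegenerate. It is
semialgebraic in $x$, and it is analytic by the implicit function theorem. Put
$m(x):=H(x)^{1/2}x$.

The set $N$ is closed and bounded. It does not meet $\La$, because $g\de_v=\de_{gv}$
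can be made arbitrarily small. The last assertion is clear.
\end{proof}

\noindent
Thus every point of $D$ is moved into the compact set $N$ by an element of $G$ and a
positive scalar. This allows us to control an invariant function on all of $D$ by
looking only near $N$. The following proposition is the key step.

\begin{pro}\label{concave}
There is a continuous concave semialgebraic function $h\colon P\to\R$ that is
invariant under $G$, is positively homogeneous of degree one, and has the following
properties.
\begin{enumerate}[(a)]
\item $h=0$ on $\La$, $h<0$ on $\partial P\setminus\La$, and $h>0$ somewhere.
\item On $D$, the function $h$ is the restriction of a Nash function on $\Omega$.
\item For $x\in D$, the quadratic form $\hess h(x)$ is negative semidefinite with
kernel $\R x$.
\end{enumerate}
\end{pro}

\begin{proof}
We first construct a smooth function with these properties on $D$, and then we
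approximate it. Put
\[O:=\{x\in\Omega\mid\langle x,gq_0\rangle>0\text{ for all }g\in G\}.\]
This is an invariant convex cone. It contains $D$ by Lemma \ref{stable} and
\eqref{qpos}. For $x\in O$, the number $e^{-10s(g)}\langle x,gq_0\rangle$ is bounded
below on $G$ by a positive constant, by \eqref{asym}. Since the forms
$e^{-10s(g)}gq_0$ are bounded, the same holds uniformly in a neighborhood of $x$. In
particular, $O$ is open.

\medskip\noindent
\textbf{A strictly concave function.} For $x\in O$, set
\[\Phi(x):=\Bigl(\int_G\langle x,gq_0\rangle^{-2}\,dg\Bigr)^{-1/2}.\]
The integrand and its derivatives in $x$ are of order $e^{-20s(g)}$, locally
uniformly in $x$. So $\Phi$ is smooth, positive, invariant and homogeneous of degree
one. Let $\mu$ be the probability measure on $G$ that is proportional to
$\langle x,gq_0\rangle^{-2}dg$. For $y\in E$, put
$\rho(g):=\langle y,gq_0\rangle/\langle x,gq_0\rangle$. Differentiating twice gives
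\[\hess\Phi(x)(y,y)=-3\,\Phi(x)\Bigl(\int\rho^2\,d\mu-\Bigl(\int\rho\,d\mu\Bigr)^2\Bigr)
\le0.\]
Equality means that $\rho$ is a constant $c$, so that $y-cx$ annihilates $Gq_0$. By
\eqref{asym}, the span of $Gq_0$ contains all $o_\ell$ and hence equals $V$. So the
kernel of $\hess\Phi(x)$ is $\R x$.

\medskip\noindent
\textbf{A convex penalty.} Choose $c>0$ such that $q\ge2cq_0$ on $\C^2$ for all
$q\in Q$. Let $\chi\colon\R\to\R$ be smooth and convex with $\chi>0$ on
$(-\infty,c)$ and $\chi=0$ on $[c,\infty)$. For $x\in O$, set
\[\Psi(x):=\sum_{q\in Q}\int_G\langle x,gq_0\rangle\,
\chi\Bigl(\frac{\langle x,gq\rangle}{\langle x,gq_0\rangle}\Bigr)\,dg.\]
By \eqref{asym}, the argument of $\chi$ is $q(v)/q_0(v)+O(e^{-2s(g)})$, locally
uniformly in $x$. So the integrand has locally uniformly compact support in $g$, and
$\Psi$ is smooth. The integrand is the perspective of a convex function composed
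with a linear map. Hence $\Psi$ is convex. It is also nonnegative, invariant and
homogeneous of degree one.

The point $x_1:=\de_{(1,0)}+\de_{(0,1)}$ lies in $P\cap\Omega=D$. At this point the
argument of $\chi$ is always at least $2c$, so $\Psi(x_1)=0$.

We claim that $\Psi(x)>0$ for $x\in\partial P\setminus\La$. Suppose that
$\langle x,gq\rangle>0$ for all $g\in G$ and $q\in Q$. The forms in $Q$ are positive
and $x\in\Omega$. So the argument that showed $O$ to be open shows that $x$ is
interior to $P$, a contradiction. Hence $\langle x,gq\rangle=0$ for some $g$ and $q$,
and the claim follows.

Since $N\cap\partial P$ is compact, there is $\lambda>0$ such that
\[h_0:=\Phi-\lambda\Psi\]
is negative on $N\cap\partial P$. We have $h_0(x_1)>0$, and $\hess h_0(x)$ is negative
definite on $x^\perp$ for all $x\in O$.

\medskip\noindent
\textbf{Semialgebraic approximation.} Let $N'\subseteq O$ be a compact $U$-invariant
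neighborhood of $N$. By the Weierstrass approximation theorem and averaging over
$U$, there is a $U$-invariant polynomial $p$ on $E$ that is as close as we wish to
$h_0$ in $C^2(N')$. Define
\[h(x):=|m(x)|\;p\Bigl(\frac{m(x)}{|m(x)|}\Bigr)\qquad(x\in\Omega).\]
This is a $G$-invariant Nash function that is homogeneous of degree one. The same
formula with $h_0$ in place of $p$ returns $h_0$ on $O$. Therefore $h$ is as close as
we wish to $h_0$ in $C^2$ on a fixed neighborhood of $N$.

For a good enough approximation, $h$ is negative on $N\cap\partial P$, it is positive
at $m(x_1)/|m(x_1)|$, and $\hess h(x)$ is negative definite on $x^\perp$ for all
$x\in N$. By homogeneity, $x$ lies in the kernel of $\hess h(x)$. Invariance and
Lemma \ref{minimal} now give (b), (c) and the two inequalities in (a).

Finally, set $h:=0$ on $\La$. On $D$ we have $|h(x)|\le\max_N|p|\cdot|gx|$ for every
$g\in G$. As $g\de_v$ can be made arbitrarily small, $h$ is continuous at each point
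$\de_v$. The interior of $P$ lies in $D$ by Lemma \ref{stable}. So $h$ is concave on
this interior by (c), and on $P$ by continuity.
\end{proof}

\noindent
We now cut out a family of bodies with $h$. For each linear form $\ell$ on $\C^2$,
including $\ell=0$, put
\begin{align*}
C_\ell&:=\{x\in P\mid h(x)\ge\langle x,o_\ell\rangle\},\\
K_\ell&:=\{x\in C_\ell\mid\langle x,q_0\rangle=1\}.
\end{align*}
We write $\ph_\ell:=h-\langle\,\cdot\,,o_\ell\rangle$.

\begin{lem}\label{family}
Each $C_\ell$ is a proper semialgebraic cone with base $K_\ell$, and its interior is
$\{x\in P\mid\ph_\ell(x)>0\}$. Furthermore, the following hold.
\begin{enumerate}[(a)]
\item The bodies $K_\ell$ with $\ell\ne0$ are all projectively equivalent.
\item $K_\ell$ depends continuously on $\ell$ in the Hausdorff metric.
\item Every boundary point $x\notin\La$ of $K_\ell$ is interior to $P$. On the
hyperplane $\langle\,\cdot\,,q_0\rangle=1$, it satisfies $\ph_\ell(x)=0$,
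$\nabla\ph_\ell(x)\ne0$ and $\hess\ph_\ell(x)\prec0$.
\item $C_0$ contains $\La$. For $\ell\ne0$, the set $K_\ell\cap\La$ is a single point.
\item Each $K_\ell$ is strictly convex.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\ph_\ell$ is continuous and concave on $P$, and it is nonpositive on
$\partial P$ by Proposition \ref{concave}(a). It is positive somewhere if $\ell$ is
small. Since $gC_\ell=C_{\ell\circ g^{-1}}$ and $G$ is transitive on nonzero linear
forms, it is positive somewhere for every $\ell$. This proves the first assertion
and (a).

For (b), note that on the compact base of $P$ the concave functions $\ph_\ell$ depend
continuously on $\ell$ in the uniform norm and have a positive maximum. Their
nonnegativity sets therefore vary continuously.

For (c), the point $x$ is not in $\partial P\setminus\La$, where $\ph_\ell<0$. So it
is interior to $P$, and $\ph_\ell(x)=0$. The gradient is nonzero because the concave
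function $\ph_\ell$ takes positive values on the hyperplane. The assertion about the
Hessian is Proposition \ref{concave}(c).

Part (d) follows from $\ph_\ell(\de_v)=-|\ell(v)|^{10}$.

For (e), observe that the base of $\La$ contains no segment, since each of its points
is the only zero on it of one of the nonnegative linear functions
$\langle\,\cdot\,,o_{\ell'}\rangle$. A segment in the boundary of $K_\ell$ would
therefore have a subsegment outside the closed set $\La$. This contradicts (c).
\end{proof}

\noindent
From now on, let $K:=K_a$ be the body that belongs to the linear form $\ell=a$. The
next theorem lists everything that can be seen by magnifying $K$.

\begin{thm}\label{limits}
Up to projective equivalence, the projective limits of $K$ are $K$, $K_0$ and the
ellipsoid.
\end{thm}

\begin{proof}
All three occur. This is trivial for $K$, it follows from Lemma \ref{family}(a),(b)
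for $K_0$, and it follows from Lemmata \ref{family}(c) and \ref{ellipsoid} for the
ellipsoid.

Conversely, suppose that $(K,x_j)$ converges projectively to $L$. The interior points
$x_j$ lie in $D$. By Lemma \ref{minimal}, there are $g_j\in G$ such that a positive
multiple $y_j$ of $g_jx_j$ lies in $N$. Put $\ell_j:=a\circ g_j^{-1}$, so that
$g_jC_a=C_{\ell_j}$. After passing to a subsequence, $y_j\to y\in N$. We have
\[0\le\langle y_j,o_{\ell_j}\rangle<h(y_j)\le\max_Nh.\]
Since $N$ is a compact subset of $\Omega$, the $\ell_j$ are bounded. We may therefore
assume that $\ell_j\to\ell$, and then $\ph_\ell(y)\ge0$.

Let $z_j$ and $z$ be the multiples of $y_j$ and $y$ in the hyperplane
$\langle\,\cdot\,,q_0\rangle=1$. The pair $(K_{\ell_j},z_j)$ is a projective image of
$(K,x_j)$. So the sequence $(K_{\ell_j},z_j)$ converges projectively to $L$ as well.

If $\ph_\ell(y)>0$, then $z$ is interior to $K_\ell$, and the same sequence converges
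to $K_\ell$ by Lemma \ref{family}(b). If $\ph_\ell(y)=0$, then $z\notin\La$ is a
boundary point of $K_\ell$, and $\ph_{\ell_j}\to\ph_\ell$ in $C^2$ near $z$. A
subsequence then converges projectively to an ellipsoid, by Lemmata \ref{family}(c)
and \ref{ellipsoid}. In both cases, Theorem \ref{benzecri} and Lemma \ref{family}(a)
finish the proof.
\end{proof}

\begin{thm}\label{norep}
Neither $K_0$ nor $K$ is semidefinitely representable.
\end{thm}

\begin{proof}
The cone $C_0$ contains all evaluations $\de_{(\zeta,1)}$, and $C_0\subseteq P$ gives
$Gq_*\subseteq C_0^*$. Up to positive factors, the orbit $Gq_*$ contains all
polynomials $q_*((\,\cdot\,-\zeta_0)/\ep)$; they are obtained from the matrices $d_s$
and the upper triangular unipotent matrices. Lemmata \ref{local} and \ref{motzkin}
show that $K_0$ is not semidefinitely representable.

Suppose that $K$ is semidefinitely representable. By Proposition \ref{factor}(a),
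$C_a\times C_a^*$ has a factorization of some size $r$. Applying elements of $G$, we
see that $C_\ell\times C_\ell^*$ has a factorization of the same size for every
$\ell\ne0$.

Let $X$ be a finite set of interior points of $K_0$. Then $h>0$ on $X$, so that
$X\subseteq C_\ell$ for some small $\ell\ne0$. Since $C_\ell\subseteq C_0$, we also
have $C_0^*\subseteq C_\ell^*$. Hence $X\times C_0^*$ has a factorization of size
$r$. By Lemma \ref{finite}, $K_0$ is semidefinitely representable, a contradiction.
\end{proof}

\begin{main}\label{mainthm}
There is a semialgebraic convex body $K\subseteq\R^{35}$ with the following
properties.
\begin{enumerate}[(a)]
\item At every boundary point but one, the boundary of $K$ is a real analytic
hypersurface with positive definite second fundamental form.
\item Every projective limit of $K$ is strictly convex. Equivalently, the Hilbert
metric of $K$ is Gromov hyperbolic. In particular, $K$ is strictly convex and its
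whole boundary is of class $C^{1,\alpha}$ for some $\alpha>0$.
\item $K$ is not semidefinitely representable.
\end{enumerate}
\end{main}

\begin{proof}
The body $K=K_a$ lies in an affine hyperplane of the $36$-dimensional space $E$. Part
(a) is Lemma \ref{family}(c),(d). Part (b) follows from Theorem \ref{limits}, Lemma
\ref{family}(e) and Theorem \ref{benoist}. Part (c) is Theorem \ref{norep}.
\end{proof}

\begin{rem}
The body $K_0$ is Gromov hyperbolic as well. Indeed, the proof of Theorem
\ref{limits}, with all $\ell_j=0$, shows that its only projective limits are $K_0$
itself and the ellipsoid. So $K_0$ is a counterexample to the conjecture of Helton
and Nie that looks, at every point and at every scale, either like itself or like a
ball.

What goes wrong is visible along the sphere of point evaluations. The linear
function $o_\ell$ supports $K_0$ at a single point of this sphere, but its
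restriction to the sphere vanishes there to order ten. Contact of high order with a
\emph{curved} surface in the boundary is thus compatible with strict convexity at
all scales. A second order condition excludes such contact, and this is the property
that Gromov hyperbolicity lacks.
\end{rem}

\end{document}
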